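# Exact simulation of Lévy-driven SDEs with superlinear drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that nonlinear SDEs with infinite-activity, heavy-tailed Lévy noise can be simulated with no discretization error, in any dimension. The noise may be multiplicative. It must contain either an elliptic Brownian part or, in the pure-jump case, stable small jumps. For superlinear dissipative drifts the expected cost is linear in the time horizon, and neither a one-sided Lipschitz condition nor the flow of the drift is needed. We also sample the stationary law exactly and, for stable noise of index at least one, the first exit time and position, both at finite expected cost.

## 1. Introduction

Consider the equation in $\mathbb R^d$

$$dX_t=A(X_t)\,dt+b(X_t)\,dW_t+c(X_{t-})\,dZ_t,\qquad X_0=x, \tag{1}$$

where $W$ is a Brownian motion and $Z$ is an independent pure-jump Lévy process with Lévy measure $\nu$. Write $P_t$ for the semigroup. The generator is

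$$Lf=A\cdot\nabla f+\tfrac12\operatorname{tr}(bb^TD^2f)+\int\big[f(\cdot+cz)-f-1_{|z|\le1}\nabla f\cdot cz\big]\nu(dz).$$

We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_r=\{|x|\le r\}$.

### 1.1 Previous results

Suppose $Z$ has a $p$-th moment and $A$ is dissipative of order $\kappa>1$. Then $X_t$ has all moments of order below $p+\kappa-1$, and this range is sharp [3]. Aryasova, Kulyk and Pavlyukevich [1, 2] asked for an explicit scheme that reproduces this tail behaviour.

Their splitting scheme converges in $L^{p'}$ for all $p'<p+\kappa-1$. It requires a one-sided Lipschitz drift and the exact flow of that drift, and its rate tends to zero at the critical moment. Its output is bounded, so the far tail is missing. For $dX=-X^3dt+dZ$ with Cauchy noise, $5\cdot10^5$ steps give $1.539$ for the moment of order $5/2$, whose stationary value is $1.633$.

Tamed Euler schemes [4, 5] do not capture the extra moments, as explained in [1]. Schemes of arbitrary weak order are known for Lipschitz coefficients and noise with enough moments [6]. Expansions of the density error are known for stable noise and bounded coefficients [7]. All these schemes are biased.

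Exact simulation is known in the following settings.

- Beskos and Roberts [8] treated scalar diffusions. Their method extends to finite-activity jumps [9].
- Blanchet and Zhang [10] treated multivariate diffusions, with infinite expected cost.
- Blanchet, Jin and Liu [11] recently obtained finite expected cost for uniformly elliptic diffusions, and their bridges, with bounded $C^1$ coefficients having bounded derivatives.
- The exit position of the isotropic stable process without drift can be sampled by walk-on-spheres [14].

Parametrix methods [12] give unbiased estimators with signed weights, but not samples. To my knowledge, no general exact sampler was known for nonlinear SDEs with infinite-activity noise, even with bounded drift on the line.

### 1.2 Setting

Throughout, $A,b,c$ are smooth and one of the following holds.

**(S)** $b=0$, and $\sigma:=c$ is invertible at each point. On $B_1$, the measure $\nu$ has the density $n(z)=c_{d,\alpha}|z|^{-d-\alpha}$ of the isotropic $\alpha$-stable process, $0<\alpha<2$. Outside $B_1$ it is arbitrary.

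**(G)** $\sigma:=b$ is invertible at each point, and $\int_{B_1}|z|^\beta\nu(dz)<\infty$ for some $\beta\in[1,2)$. Otherwise $c$ and $\nu$ are arbitrary, and $\nu=0$ is allowed. In this case put $\alpha=2$.

We use the real-number model of computation. Each of the following has unit cost:

- an arithmetic operation, comparison, elementary function or uniform random number;
- an evaluation of a coefficient or of one of a fixed finite number of its derivatives;
- a draw from the normalization of $\nu|_{B_1^c}$ or, in case (G), of $|z|^\beta\nu|_{B_1}$;
- in case (S), an evaluation of the isotropic stable density or its gradient.

The stable density is elementary for $\alpha=1$. In general it is one fixed special function of the radius, and it enters only accept/reject comparisons. The masses of the two measures above are taken as known. So are upper bounds, on each ball, for $\sigma^{-1}$ and for the coefficients and derivatives used.

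### 1.3 Results

**Theorem 1 (exact simulation).** If (1) does not explode, the algorithm of Section 7 stops almost surely and returns a random variable with law exactly $P_t(x,\cdot)$.

For the cost bound we use the following conditions. Put $A_1=A$ and $A_{j+1}=(A\cdot\nabla)A_j$.

**(H1)** The functions $b,c$, their first two derivatives, and $\sigma^{-1}$ are bounded. For some $p>0$, $\int_{|z|>1}|z|^p\nu(dz)<\infty$.

**(H2)** For some $\kappa\ge1$, $A(x)\cdot x\le C-C^{-1}|x|^{1+\kappa}$.

**(H3)** For some $\chi$ with $0\le\chi<p_*:=p+\kappa-1$,
$$|DA|+|(A\cdot\nabla)\sigma|\le C\langle x\rangle^\chi,\qquad |A_j|\le C_j\langle x\rangle^{1+j\chi}\quad(j\ge1).$$

Let $A$ be a polynomial of degree $\kappa$. Then (H3) holds for every $p>0$ if $|D\sigma|\le C/\langle x\rangle$, in particular for additive noise. If $p>1$, no decay of $D\sigma$ is needed. This covers the Lorenz-84 model with coordinatewise damping, which [1] gives as an example outside its theory.

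**Theorem 2 (finite expected cost).** Under (H1)–(H3), for $0<t_1<\dots<t_N$, the vector $(X_{t_1},\dots,X_{t_N})$ can be sampled exactly at expected cost at most
$$C\big(\langle x\rangle^p+t_N+N\big).$$
If (H2) is replaced by $A(x)\cdot x\le C\langle x\rangle^2$, and (H3) holds with $\kappa=1$, the bound is $C(e^{Ct_N}\langle x\rangle^p+N)$.

**Theorem 3 (stationary law).** Under (H1)–(H3) with $\kappa>1$, equation (1) has a unique invariant law. It can be sampled exactly at finite expected cost.

**Theorem 4 (first exit).** Assume (S), with $Z$ isotropic $\alpha$-stable and $1\le\alpha<2$. Let $D$ be a bounded Lipschitz domain and $\varsigma=\inf\{t:X_t\notin\overline D\}$. Then $(\varsigma,X_\varsigma)$ can be sampled exactly, at expected cost bounded uniformly in $x\in D$.

Thus every moment and every tail probability is reproduced without bias. For $\nu=0$, Theorem 2 covers superlinear drifts, which lie outside the setting of [11].

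We assume more smoothness than [1] and [11]. Unlike [1], we need nondegenerate noise, and we sample laws rather than approximate the solution along a prescribed noise path. The constants in the general construction are not optimized and may be very large, especially in Theorem 3.

### 1.4 Method

Suppose $g_s\ge0$ is explicit, $g_s\to\delta_x$ as $s\downarrow0$, and
$$r_s:=L^*g_s-\partial_sg_s\ge0 .$$
Duhamel's formula
$$P_t(x,\cdot)=g_t+\int_0^t r_sP_{t-s}\,ds$$
is then a mixture of positive measures. We either output a sample from $g_t$, or draw a space-time point from $r$ and restart there. The main work is to construct such subsolutions for nonlocal generators, and to sample $r$ without evaluating any integral.

The use of Levi functions with nonnegative defect in Monte Carlo methods for second-order PDEs goes back to Ermakov, Nekrutkin and Sipin [13]. Centring a stable parametrix on the drift flow is as in Knopova and Kulik [15]. The passage from a transition sampler to a stationary sampler follows Lee, Doucet and Łatuszyński [16].

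## 2. A closed-form example

We first treat the test equation of [1], $dX=-X^3dt+dZ$ with $Z$ a standard Cauchy process. This section is independent of the rest.

Let $q_s(v)=s/(\pi(s^2+v^2))$. Fix $x$, and put $m=m_s=x/\sqrt{1+2sx^2}$ and $v=y-m$. For $0<s\le1/3$ define
$$k_s(v)=q_s(v)-sq_1(v)=\frac{s(1-s^2)}{\pi(s^2+v^2)(1+v^2)},\qquad g_s(y)=(1+2sx^2)^{-9}k_s(v).$$
The generator of $Z$ maps $q_s$ to $\partial_sq_s$, and $\dot m=-m^3$. Hence $r_s=L^*g_s-\partial_sg_s=(1+2sx^2)^{-9}\bar r_s$, where
$$\bar r_s(v)=q_1(v)\Big(1+s\frac{1-v^2}{1+v^2}\Big)+k_s(v)\Big[18m^2+3y^2-(y^2+ym+m^2)\Big(\frac{2v^2}{s^2+v^2}+\frac{2v^2}{1+v^2}\Big)\Big].$$

The first term is at least $(1-s)q_1\ge2v^2k_s$. The square bracket is at least $18m^2-(v+3m)^2\ge-2v^2$, and at most $24m^2+6v^2$. Therefore
$$0\le\bar r_s\le4q_1+24m^2q_s .$$
Also $\int\bar r_s=1+18m^2(1-s)$ and $\int g_s=(1-s)(1+2sx^2)^{-9}$.

**Algorithm.** While $t>0$, repeat the following.

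1. Put $h=\min(t,1/3)$ and $S=\min\{h,\ U,\ (U'^{-1/9}-1)/(2x^2)\}$, with $U,U'$ independent uniforms.
2. If $S<h$, draw $v$ with density proportional to $\bar r_S$. Otherwise draw $v$ with density proportional to $k_S$.
3. Replace $(x,t)$ by $(m_S+v,\ t-S)$.

Step 2 is rejection from Cauchy proposals, with acceptance probability at least $1/4$.

**Proposition 5.** The output has exactly the law of $X_t$. The expected number of passes is at most $1+\frac92t+18\int_0^t\mathbf EX_s^2\,ds$.

The stationary second moment is $1$ (see [1]), so in equilibrium the bound is $1+22.5\,t$.

*Proof.* Cut the drift off smoothly at $|y|\asymp j$, obtaining $A^{(j)}$ and a semigroup $P^{(j)}$ that preserves $C_b^\infty$. Differentiate $\int g_sP^{(j)}_{t-s}\varphi$ in $s$, for $\varphi\in C_c^\infty$. Since $g_s=O(y^{-4})$ and $\partial_yg_s=O(|y|^{-5})$ at infinity, uniformly in $s$, we have $\|\partial_y((A-A^{(j)})g_s)\|_{L^1}=O(1/j)$. Letting $j\to\infty$ gives
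$$P_t(x,\cdot)=\int_0^hr_sP_{t-s}\,ds+g_hP_{t-h}. \tag{2}$$
One pass samples exactly this mixture.

Let $(T_i,Y_i)$ be the elapsed time and the position after $i$ passes. Iterating (2) and dropping the nonnegative remainder gives, for $s<t$,
$$\sum_i\mathbf E\big[g^{Y_i}_{s-T_i};\ 0<s-T_i\le1/3\big]\le P_s(x,\cdot),$$
where the superscript is the starting point. Since $k_s$ is even,
$$\int r_s=\Big(18m_s^2+\frac1{1-s}\Big)\int g_s\le\int\big(18y^2+\tfrac32\big)g_s(y)\,dy .$$
So the expected number of passes with $S<h$ is at most $\int_0^t(18\mathbf EX_s^2+\frac32)ds$. This is finite by [3]. At most $3t+1$ passes have $S=h$. The algorithm therefore stops, and (2) gives exactness. ∎

## 3. Subsolutions give exact steps

Assume that (1) does not explode. A *subsolution at $x$* is a function $g\ge0$ in $C^{1,2}((0,\infty)\times\mathbb R^d)$, vanishing outside a bounded set, with two properties. First, $g_s\,dy\to\delta_x$ weakly as $s\downarrow0$. Second, there is a kernel of finite nonnegative measures $r_s$ with
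$$\int g_sLf\,dy-\int f\,\partial_sg_s\,dy=\int f\,dr_s\qquad(f\in C_b^2). \tag{3}$$

The *step with horizon $t$* is a pair $(S,Y)$ with law
$$1_{0<s<t}\,ds\,r_s(dy)+\delta_t(ds)\,g_t(y)\,dy. \tag{4}$$

**Lemma 6.** (a) The measure (4) is a probability, and $\mathbf P(S\ge s)=\int g_s$ for $0<s\le t$. For $f\in C_b^{1,2}$,
$$\mathbf Ef(S,Y)=f(0,x)+\int_0^t\!\!\int g_s\,(\partial_s+L)f\,dy\,ds. \tag{5}$$

(b) $\mathbf E\,P_{t-S}(Y,\cdot)=P_t(x,\cdot)$.

Now let $K$ be compact and $\varsigma=\inf\{s\ge0:X_s\notin K\}$.

(c) The function $w(s,y)=\mathbf P_y(\varsigma<s)$ satisfies $\mathbf Ew(t-S,Y)\le w(t,x)$.

(d) Suppose every $g_s$ vanishes off $K$. For $F\in C_c^\infty(\mathbb R^{1+d})$, the function $f(s,y)=\mathbf E_y[F(s+\varsigma,X_\varsigma);\varsigma<\infty]$ satisfies $\mathbf Ef(S,Y)=f(0,x)$.

*Proof.* By (3),
$$\frac d{ds}\int g_sf(s,\cdot)=\int g_s(\partial_s+L)f-\int f(s,\cdot)\,dr_s .$$
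Integrate from $\epsilon$ and let $\epsilon\downarrow0$, first with $f=1$ and then in general. This proves (a).

Choose a smooth $\theta\ge0$ that has zero set $K$ and is constant outside a ball. Put $\Theta_s=\int_0^s\theta(X_{s'})ds'$. For $\varphi\in C_c^\infty$ and $j\ge1$, consider the three functions of $(s,y)$
$$\mathbf E_y\varphi(X_{t-s}),\qquad 1-\mathbf E_ye^{-j\Theta_{t-s}},\qquad \mathbf E_y\int_0^\infty F(s+s',X_{s'})\,d\big(1-e^{-j\Theta_{s'}}\big).$$

Multiply the coefficients by a smooth cutoff equal to one on $B_R$, and delete the jumps with $|z|>R$. Call the resulting generator $L_R$, and let $f_R$ be one of the three functions for the modified process.

The modified equation has smooth compactly supported coefficients and bounded jumps. So $f_R\in C_b^{1,2}$, and the Kolmogorov and Feynman–Kac equations hold [19]. They say that $(\partial_s+L_R)f_R$ equals, respectively,
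$$0,\qquad -j\theta(1-f_R)\le0,\qquad j\theta(f_R-F).$$
The last expression vanishes on $K$.

For large $R$, on the support of $g$,
$$|(L-L_R)f_R|\le2\|f_R\|_\infty\,\nu(|z|>R).$$
By non-explosion, $f_R$ converges boundedly and pointwise to the corresponding function for $X$. Apply (5) and let $R\to\infty$. The first function gives (b).

By right-continuity of paths, $\Theta_s>0$ exactly when $s>\varsigma$. Letting $j\to\infty$ in the other two functions gives (c) and (d). ∎

Call a finite measure $\mu$ *$M$-samplable* if a routine of bounded cost either fails or returns a point, and the returned point has sub-probability law $\mu/M$. This property is preserved by restrictions and computable maps. It is also preserved, with the evident change of $M$, by finite sums and by multiplication with a computable bounded nonnegative density. An $M$-samplable probability is sampled exactly in $M$ trials on average.

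## 4. A moving frame

Fix $x$, a time scale $\tau\le1$ and an integer $k\ge1/\alpha$. Put
$$m_s=x+\sum_{j=1}^k\frac{s^j}{j!}A_j(x),\qquad\Sigma_s=\sigma(m_s),\qquad\ell=\tau^{1/\alpha}.$$
Introduce coordinates $(u,v)$ by
$$s=\tau u,\qquad y=m_s+\ell\,\Sigma_sv .$$
The chain rule turns $\tau(\partial_s+L)$ into $\partial_u+\tilde L_u$, where
$$\tilde L_uf=\tilde A\cdot\nabla f+\tfrac12 1_{\rm(G)}\operatorname{tr}(\tilde\sigma\tilde\sigma^TD^2f)+\tau\int\big[f(v+e_z)-f-1_{|z|\le1}\nabla f\cdot e_z\big]\nu(dz)$$
and
$$\tilde A=\frac\tau\ell\Sigma_s^{-1}(A(y)-\dot m_s)-\tau\Sigma_s^{-1}\dot\Sigma_sv,\qquad\tilde\sigma=\Sigma_s^{-1}\sigma(y),\qquad e_z=\ell^{-1}\Sigma_s^{-1}c(y)z .$$
Note that $\tilde\sigma(u,0)=I$. The image of a subsolution for $\tilde L_u$ at $0$, as a family of measures, is a subsolution for $L$ at $x$. The step laws correspond under the same map.

We call $\tau$ *admissible at $x$* if the following hold for $0\le u\le1$ and $v\in B_3$. Derivatives are taken in $v$.

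- **(F1)** $|\tilde A(u,0)|\le u^{1/\alpha}$ and $|D\tilde A|\le1$.
- **(F2)** $|D\tilde\sigma|,|D^2\tilde\sigma|\le1/6$. In particular $|\tilde\sigma-I|\le1/2$.
- **(F3)** $\ell\le1/8$ and $\tau\nu(B_1^c)\le1$.
- **(F4)** In case (G), a known number $\Gamma$ satisfies $|D^je_z|\le\Gamma|z|$ for $j=0,1,2$, and $M_\beta:=\tau\Gamma^\beta\int_{B_1}|z|^\beta\nu(dz)\le1$.

**Lemma 7.** (i) For $x$ in a bounded set, all sufficiently small $\tau$ are admissible, uniformly in $x$.

(ii) Assume (H1) and (H3), and take $k$ so large that $(k+1)(p_*-\chi)\ge1+p_*/\alpha$. There is $\tau_0>0$ such that every $\tau\le\tau_0\langle x\rangle^{-p_*}$ is admissible at $x$. Moreover, $|y-x|\le\langle x\rangle/2$ for $u\le1$ and $v\in B_3$.

*Proof.* We prove (ii). Let $R=\langle x\rangle$, so that $\tau R^\chi\le\tau_0$. Let $\Phi_s$ solve $\dot\Phi=A(\Phi)$ with $\Phi_0=x$. For small $\tau_0$, both $\Phi_s$ and $m_s$ stay within $R/4$ of $x$ for $s\le\tau$, and $y$ stays within $R/2$.

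The $j$-th time derivative of $\Phi_s$ is $A_j(\Phi_s)$. Taylor's formula gives
$$|\Phi_s-m_s|\le CR(sR^\chi)^{k+1},\qquad|\dot\Phi_s-\dot m_s|\le CR^{1+\chi}(sR^\chi)^k.$$
Using $|DA|\le CR^\chi$ and the choice of $k$, we get
$$\frac\tau\ell|A(m_s)-\dot m_s|\le C\tau^{k+1-1/\alpha}R^{1+(k+1)\chi}u^k\le C\tau_0u^{1/\alpha}.$$
It follows that
$$\tau|\dot\Sigma_s|\le\tau|(A\cdot\nabla)\sigma|(m_s)+C\tau|A(m_s)-\dot m_s|\le C\tau_0.$$
Hence $D\tilde A=\tau\Sigma_s^{-1}(DA(y)\Sigma_s-\dot\Sigma_s)$ is $O(\tau_0)$.

Finally, $|D^j\tilde\sigma|\le C\ell^j$ for $j=1,2$. In case (G) we may take $\Gamma=C/\ell$, so that $M_\beta\le C\tau^{1-\beta/2}$. All the conditions hold for small $\tau_0$.

Part (i) is the same computation with $R$ bounded and local bounds in place of (H1) and (H3). ∎

The next proposition is the core of the paper.

**Proposition 8.** There is an explicit function $\tilde g$, depending only on $d,\alpha$ in case (S) and on $d,\beta$ in case (G), that is a subsolution for $\tilde L_u$ at $0$ whenever $\tau$ is admissible. There are constants $u_0\in(0,1)$ and $M$, with the same dependence, such that:

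1. $\tilde g_u(v)=0$ unless $u<1$ and $|v|<1$;
2. for $u\le u_0$, we have $\int\tilde g_u\ge1/2$, and $\tilde g_u>0$ on $B_{\sqrt u}$;
3. for every horizon, the step law is $M$-samplable.

In the next two sections we write $g$ for $\tilde g$. Constants $C$ depend only on $d,\alpha,\beta$, and **not** on the large parameter $\lambda\ge2$.

## 5. Proof of Proposition 8 in case (S)

Let $q_u$ be the isotropic stable density at time $u$. Put
$$\rho=\rho(u,v)=\max(u^{1/\alpha},|v|),\qquad\delta_w^2f(v)=f(v+w)+f(v-w)-2f(v).$$
We use the classical facts [18]
$$\partial_uq_u=\tfrac12\int\delta_w^2q_u\,n(w)\,dw,\qquad q_u\asymp u\rho^{-d-\alpha},\qquad|D^jq_u|\le C\rho^{-j}q_u\quad(j=1,2). \tag{6}$$
The derivative bounds follow from the two-sided bound in dimensions $d+2$ and $d+4$, through the radial identity $\nabla q^{(d)}_u(v)=-2\pi v\,q^{(d+2)}_u(|v|)$.

Define
$$\phi=1-\lambda\sqrt u-|v|^2,\qquad\psi=\phi_+^3,\qquad g=q_u\psi .$$
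The regularity, the initial condition, and properties 1 and 2 are clear. Fix $u\le1$ and drop it from the notation where convenient.

### The residual

The image of $\tau n(z)dz$ under $z\mapsto w=e_z(v)$ is $a(v,w)n(w)dw$, where
$$a(v,w)=|\det\tilde\sigma(v)|^{-1}\big(|w|/|\tilde\sigma(v)^{-1}w|\big)^{d+\alpha}.$$
This function is positive and even in $w$, and $a(0,w)=1$. By (F2), its $v$-derivatives up to order two are bounded by $C$ on $B_3$. We extend $a\psi$ by zero outside $B_3$.

Outside $B_2$, the residual consists only of jumps leaving the support of $g$. It is the image of $g(v)dv\,\tau\nu(dz)$ under $(v,z)\mapsto v+e_z(v)$, restricted to $B_2^c$. This is nonnegative. Only $|z|>\ell/2$ contributes, and $\tau\nu(|z|>\ell/2)\le C$.

By (F2) and (F3), a jump from $B_1$ into $B_2$ has $|z|<1$. So on $B_2$ the difference between $\nu$ and $n(z)dz$ only changes the rate of jumping away. The change is the known constant
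$$k_0=\tau\Big(\nu(B_1^c)-\int_{B_1^c}n\Big),\qquad|k_0|\le C.$$

Remove the jumps with $|w|\le\epsilon$, change variables, use evenness in $w$, and let $\epsilon\downarrow0$. This shows that on $B_2$ the adjoint of the jump operator, applied to $g$, is
$$\tfrac12\int\delta_w^2[a(\cdot,w)g]\,n(w)\,dw-k_0g.$$
By (6), the residual on $B_2$ has density $R_0(v)+\int I(v,w)\,dw$, where
$$R_0=\tfrac32\lambda u^{-1/2}\phi_+^2q-\operatorname{div}(\tilde Ag)-k_0g,$$
$$I(v,w)=\tfrac12n(w)\,\delta_w^2[qH](v),\qquad H(v')=a(v',w)\psi(v')-\psi(v).$$

Write $\gamma=\phi_+(v)^2$. By (F1), $|\tilde A|\le2\rho$. So (6) gives $|\operatorname{div}(\tilde Ag)|+|k_0g|\le C\gamma q$. For large $\lambda$,
$$\lambda u^{-1/2}\gamma q\le R_0\le2\lambda u^{-1/2}q. \tag{7}$$

### A pointwise bound on the integrand

Define probability densities
$$h_u(v)\propto u^{1/2}\rho(u,v)^{-d-\alpha/2},\qquad\omega_\rho(w)\propto\rho^\alpha\min(|w|^2/\rho^2,1)\,n(w),$$
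$$\mu_{u,v}(w)=\tfrac13\big[\omega_\rho(w)+h_u(v+w)+h_u(v-w)\big].$$
By scaling, the normalizing constants depend only on $d$ and $\alpha$. Both $h_u$ and $\omega_\rho$ are radial and piecewise powers, so they can be sampled by inversion. From (6),
$$q_u\le Ch_u,\qquad q_u(v')\min(|v'|,1)\le q_u(v')|v'|^{\alpha/2}\le C\sqrt u\,h_u(v'). \tag{8}$$

We claim that for $v\in B_2$ and $w\ne0$,
$$-Cu^{-1/2}\gamma\,q(v)\,\mu_{u,v}(w)\le I(v,w)\le Cu^{-1/2}h_u(v)\,\mu_{u,v}(w). \tag{9}$$

Here $\rho\le2$, so $\rho^{1-\alpha}\le C\rho^{-\alpha/2}\le Cu^{-1/2}$. Convexity of $t\mapsto t_+^3$ gives
$$\psi(v')\ge\psi_0(v'):=\psi(v)+3\gamma(|v|^2-|v'|^2).$$
Hence on $B_3$,
$$H\ge H_0:=(a-1)\psi_0+3\gamma(|v|^2-|v'|^2),$$
with equality at $v'=v$.

*Case $|w|\le\rho/2$.* The segment $[v-w,v+w]$ lies in $B_3$, and $\rho(u,\cdot)\asymp\rho$ on it. On this segment,
$$|H_0|\le C\gamma\rho,\qquad|DH_0|+|D^2H_0|\le C\gamma.$$
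By (6), $|D^2(qH_0)|\le C\gamma q(v)/\rho$ there. Therefore
$$I\ge\tfrac12n(w)\,\delta_w^2[qH_0](v)\ge-C\gamma q(v)\rho^{1-\alpha}\omega_\rho(w).$$
The function $H$ obeys the same bounds as $H_0$ with $1$ in place of $\gamma$. So $I\le Cq(v)\rho^{1-\alpha}\omega_\rho(w)$. This proves (9) in this case.

*Case $|w|>\rho/2$.* We bound the three terms of the second difference separately. Since $|H(v)|\le C\gamma\rho$,
$$n(w)\,q(v)|H(v)|\le C\gamma q(v)\rho^{1-\alpha}\omega_\rho(w).$$

For $v'=v\pm w$ we have
$$-C\gamma\min(|v'|,1)\le H(v')\le C\min(|v'|,1)+3|v|^2 .$$
For $|v'|\le1$, this follows from $H\ge H_0$ and from $\psi(v')-\psi(v)\le\psi(0)-\psi(v)\le3|v|^2$. For $|v'|>1$, it follows from $H(v')=-\psi(v)$.

Now $n(w)\le C\rho^{-d-\alpha}\le Cq(v)/u$. By (8),
$$n(w)\,q(v')\min(|v'|,1)\le Cu^{-1/2}q(v)h_u(v'),$$
$$n(w)\,q(v')|v|^2\le C\rho^{2-d-\alpha}h_u(v')\le Cu^{-1/2}h_u(v)h_u(v').$$
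The last term occurs only in the upper bound. This proves (9).

### Conclusion

Put
$$\hat r(u,v,w)=R_0(v)\,\mu_{u,v}(w)+I(v,w).$$
Its integral over $w$ is the residual density on $B_2$. Its value is computed without any integration. Fix $\lambda$ large. Then (7) and (9) give
$$0\le\hat r\le C\lambda\,u^{-1/2}h_u(v)\,\mu_{u,v}(w).$$
So $g$ is a subsolution.

The right side has mass $2C\lambda$ on $\{u<1\}$. It is sampled by drawing $u$, then $v$, then $w$. Thinning to $\hat r$ and discarding $w$ samples the residual on $B_2$. The residual outside $B_2$ and the terminal part of (4) are samplable because $g\le Ch_u$. ∎

## 6. Proof of Proposition 8 in case (G)

Let $N=N_u$ be the centred Gaussian density with covariance $uI$. Put
$$\xi=v/\sqrt u,\qquad\eta=1-\beta/2\in(0,\tfrac12],\qquad K_0=\big(1+(d+2)^2\big)/\eta,$$
$$\phi=1-\lambda u^\eta(K_0+|\xi|^4),\qquad g=N\phi_+^3,\qquad E=(1+|\xi|^4)N\phi_+^2 .$$
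Where $\phi>0$,
$$\lambda u^\eta(1+|\xi|^4)\le1,\qquad\sqrt u\le1/\lambda,\qquad|v|\le\lambda^{-1/4}. \tag{10}$$
The initial condition and properties 1 and 2 follow, since $\phi\to1$ as $u\downarrow0$, locally uniformly in $\xi$. We need only consider $\sqrt u\le1/\lambda$.

By (10), $|D^j\phi|\le Cu^{-j/2}$ for $j=1,2$ within distance $\sqrt u$ of $\{\phi(u,\cdot)>0\}$. Consequently
$$|\nabla g|\le Cu^{-1/2}\langle\xi\rangle N\phi_+^2,\qquad|D^2g|\le Cu^{-1}\langle\xi\rangle^2N. \tag{11}$$

### The diffusion part

Let $a=\tilde\sigma\tilde\sigma^T$ and
$$\mathcal Df=\tfrac12\sum_{i,j}\partial_{ij}(a_{ij}f)-\operatorname{div}(\tilde Af)-\partial_uf.$$
The product rule gives
$$\mathcal Dg=\phi_+^3\,\mathcal DN+3N\phi_+^2\,\mathcal G\phi+3N\phi_+\,a\nabla\phi\cdot\nabla\phi, \tag{12}$$
where
$$\mathcal G\phi=\tfrac12\operatorname{tr}(aD^2\phi)+(-av/u+\operatorname{div}a-\tilde A)\cdot\nabla\phi-\partial_u\phi .$$

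We estimate the three terms on $\{\phi>0\}$. Since $|a-I|\le C|v|$ and $N$ solves the heat equation,
$$|\mathcal DN|\le Cu^{-1/2}\langle\xi\rangle^3N\le Cu^{\eta-1}(1+|\xi|^4)N.$$

For $\mathcal G_0=\frac12\Delta-u^{-1}v\cdot\nabla-\partial_u$, direct calculation gives
$$\mathcal G_0\phi=\lambda u^{\eta-1}\big[\eta K_0-2(d+2)|\xi|^2+(2+\eta)|\xi|^4\big]\ge\lambda u^{\eta-1}(1+|\xi|^4).$$
Moreover,
$$|(\mathcal G-\mathcal G_0)\phi|\le C|v||D^2\phi|+C\langle\xi\rangle^2|\nabla\phi|\le C(|v|+\sqrt u)\,\lambda u^{\eta-1}(1+|\xi|^4),$$
and $|v|+\sqrt u\le2\lambda^{-1/4}$ by (10).

The last term of (12) is nonnegative. Also $|\nabla\phi|^2\le C\lambda u^{\eta-1}|\xi|^2$ by (10). So for large $\lambda$,
$$\lambda u^{\eta-1}E\le\mathcal Dg\le C\lambda u^{\eta-1}N_{2u}. \tag{13}$$

### The small jumps

Let $\Psi_z(v)=v+e_z(v)$, and let $\Psi_z{}_\#g$ be the image of $g\,dv$ under $\Psi_z$. For $|z|\le1$ put
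$$\varepsilon=\Gamma|z|/\sqrt u,\qquad H_z=\operatorname{div}(ge_z)-g+C_1\varepsilon^\beta E,\qquad R_z=\Psi_z{}_\#g+H_z\,dv .$$
We show that $R_z\ge0$ for a large constant $C_1$ independent of $\lambda$.

By (11),
$$g+|\operatorname{div}(ge_z)|\le C(1+\varepsilon\langle\xi\rangle)N\phi_+^2.$$
Since $1\le\beta<2$, a large $C_1$ gives
$$H_z(v)\ge0\quad\text{if }\varepsilon\langle\xi\rangle\ge1\text{ or }\phi(v)\le0. \tag{14}$$

*Case $\varepsilon>1$.* By (14), both summands of $R_z$ are nonnegative. Both $g$ and $H_z$ are at most $C\varepsilon^\beta N_{2u}$.

*Case $\varepsilon\le1$.* Put $\zeta=\Gamma|z|\le\sqrt u\le1/2$. By (F4) and the contraction principle, $\Psi_z$ is injective on $B_3$, and each $v\in B_2$ has a preimage $v'$ with $|v'-v|\le\zeta$. The measure $R_z$ is supported in $B_2$. Its density is $g(v')J+H_z(v)$, where
$$v'=v-e_z(v)+O(\zeta^2),\qquad J=1/\det D\Psi_z(v')=1-\operatorname{div}e_z(v)+O(\zeta^2).$$
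Taylor's formula and (11) give
$$\big|g(v')J-g(v)+\operatorname{div}(ge_z)(v)\big|\le C\varepsilon^2N_{2u}(v').$$
So the density is at most $C\varepsilon^\beta N_{2u}(v')$.

For positivity, (14) lets us assume $\phi(v)>0$ and $\delta:=\varepsilon\langle\xi\rangle<1$. With the right sides evaluated at $v$,
$$0<N(v')J=N-\operatorname{div}(Ne_z)+O(\delta^2)N,$$
$$\phi_+(v')^3\ge\phi^3-3\phi^2\,e_z\cdot\nabla\phi-C\delta^2\phi^2.$$
The second line uses convexity of $t\mapsto t_+^3$. Here $\operatorname{div}(Ne_z)=O(\delta)N$ and $e_z\cdot\nabla\phi=O(\delta)$. Multiplying the two lines gives
$$g(v')J\ge g-\operatorname{div}(ge_z)-C\delta^2N\phi^2.$$
Since $\delta^2N\phi^2\le C\varepsilon^\beta E$, we obtain $R_z\ge0$ for large $C_1$.

No inversion of $\Psi_z$ is needed for sampling. The measure $R_z$ is the image under $\Psi_z$ of the computable density
$$g(v')+H_z(\Psi_z(v'))\det D\Psi_z(v')\le C\varepsilon^\beta N_{2u}(v'),\qquad v'\in B_3 .$$

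### Conclusion

We have $\tau\int_{B_1}\varepsilon^\beta\nu(dz)=M_\beta u^{\eta-1}$. The residual is therefore
$$\big[\mathcal Dg-\tau\nu(B_1^c)g-C_1M_\beta u^{\eta-1}E\big]dv+\tau\int_{B_1}R_z\,\nu(dz)+\tau\int_{B_1^c}\Psi_z{}_\#g\,\nu(dz).$$
Fix $\lambda\ge1+C_1$ so large that (13) holds. By (F3) and (F4), all three terms are nonnegative.

They are obtained by thinning and mapping constant multiples of the following measures on $\{0<u<1\}$:
$$u^{\eta-1}N_{2u}\,du\,dv,\qquad u^{\eta-1}N_{2u}\,du\,dv\;\tau\Gamma^\beta|z|^\beta\nu|_{B_1}(dz),\qquad N_u\,du\,dv\;\tau\nu|_{B_1^c}(dz).$$
Each has known mass at most $1/\eta$ and can be sampled directly. The terminal part of (4) is samplable because $g\le N_u$. ∎

## 7. The algorithm and the proofs of Theorems 1, 2 and 4

Choose an admissible $\tau(x)$ that is bounded below on bounded sets, using Lemma 7. Let $g^x$ be the resulting subsolution at $x$.

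**Algorithm.** Start from $(T_0,Y_0)=(0,x)$. While $T_i<t$, draw the step $(S,Y)$ of $g^{Y_i}$ with horizon $t-T_i$, and put $(T_{i+1},Y_{i+1})=(T_i+S,Y)$. Return the last position.

By Proposition 8, each step has uniformly bounded conditional expected cost. By Lemma 6(a), the step satisfies
$$\mathbf P\big(S\ge\min\{t-T_i,\ u_0\tau(Y_i)\}\ \big|\ \text{past}\big)\ge1/2. \tag{15}$$

**Proof of Theorem 1.** Take $K=B_R$ in Lemma 6(c). The process $w(t-T_i,Y_i)$ is a nonnegative supermartingale. It equals $1$ if $T_i<t$ and $Y_i\notin K$. So the probability that some step starts outside $K$ is at most $\mathbf P_x(\sup_{s\le t}|X_s|>R)$.

By (15), almost surely only finitely many steps start in $K$. Letting $R\to\infty$ shows that the algorithm stops almost surely.

For bounded $\varphi$, Lemma 6(b) shows that $P_{t-T_i}\varphi(Y_i)$ is a bounded martingale. It starts at $P_t\varphi(x)$ and ends at $\varphi$ of the output. ∎

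**Proof of Theorem 2.** Take $\tau(x)=\tau_0\langle x\rangle^{-p_*}$ and $V=\langle\cdot\rangle^p$. By (H1), the Brownian and jump terms of $LV$ are at most $C(1+\langle x\rangle^{p-1})$. With (H2) this gives
$$LV\le C-C^{-1}\langle x\rangle^{p_*}. \tag{16}$$
In particular, (1) does not explode.

Formula (5) extends to $V$. To see this, apply it to smooth bounded truncations that increase to $V$ and agree with $V$ on large balls. Their generators converge to $LV$ locally uniformly, by (H1).

Call a step *long* if its horizon is at least $u_0\tau(Y_i)$, and *short* otherwise. On the support of $g^x$ we have $\langle y\rangle\ge\langle x\rangle/2$. So for a long step from $x$ with horizon $t'$,
$$\int_0^{t'}\!\!\int g^x_s\langle y\rangle^{p_*}dy\,ds\ge2^{-1-p_*}u_0\tau_0 .$$
Also $\int_0^{t'}\!\int g^x_s\,dy\,ds=\mathbf ES$ for every step. Thus (5) and (16) give a constant $\epsilon_0>0$ with
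$$\mathbf EV(Y)\le V(x)+C\,\mathbf ES-\epsilon_01_{\rm long}.$$

Run the algorithm successively on the $N$ time intervals and sum this inequality over the steps. The expected number of long steps is at most $(V(x)+Ct_N)/\epsilon_0$.

By (15), a short step finishes its interval with probability at least $1/2$. So the expected number of short steps is at most $2N$. Exactness follows from Theorem 1 and the Markov property.

In the second case $p_*=p$ and $LV\le CV$. Use $f=e^{-(C+1)s}V$ in place of $V$, with $s$ the total elapsed time. It satisfies $(\partial_s+L)f\le-e^{-(C+1)t_N}V$ for $s\le t_N$, and the same argument applies. ∎

**Proof of Theorem 4.** The pair $(\varsigma,X_\varsigma)$ depends only on the coefficients near $\overline D$. We may therefore cut them off far away and assume non-explosion.

For $x\in D$ let $\delta=\operatorname{dist}(x,D^c)$, and take $\tau(x)=\tau_1\delta^\alpha$. For small $\tau_1$ this is admissible, by Lemma 7(i). On the support of $g^x$,
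$$|y-x|\le C(\tau+\ell)\le\delta/2$$
for small $\tau_1$. This is where $\alpha\ge1$ is used.

Take steps with horizon $\tau(Y_i)$ until $Y_i\notin\overline D$. Each new position has a density, so it almost surely avoids $\partial D$.

Outside $\overline D$, the residual is the rate of jumps from $g^x_s$. The jump kernel from $y$ to $y'$ has density at least $C^{-1}|y'-y|^{-d-\alpha}$. Since $D$ is Lipschitz, the set of $y'\notin\overline D$ with $|y'-x|\le2\delta$ has volume at least $C^{-1}\delta^d$. Hence
$$\mathbf P(Y\notin\overline D)\ge C^{-1}u_0\,\tau(x)\,\delta^{-\alpha}=C^{-1}u_0\tau_1 .$$
So the number $I$ of steps is dominated by a fixed geometric variable.

Apply Lemma 6(d) with $K=\overline D$ to the time shifts of $F$. It shows that $f(T_i,Y_i)$ is a bounded martingale. Since $f=F$ off $\overline D$,
$$\mathbf EF(T_I,Y_I)=\mathbf E_x[F(\varsigma,X_\varsigma);\varsigma<\infty]$$
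for every $F\in C_c^\infty$. Thus $\varsigma<\infty$ almost surely, and the two laws agree. ∎

## 8. Proof of Theorem 3

We use Huber's linear Bernoulli factory [17]. Let $C'>1$ and $\epsilon'\in(0,1)$ be known. Suppose we can toss a coin whose unknown success probability $\vartheta$ satisfies $C'\vartheta\le1-\epsilon'$. Then a coin with success probability $C'\vartheta$ can be produced using at most $9.5\,C'/\epsilon'$ tosses on average.

**Step 1: return from infinity.** Let $j=1+p/(\kappa-1)$. By (16), for $s\le1$,
$$(\partial_s+L)(s^jV)\le C+js^{j-1}\langle y\rangle^p-C^{-1}s^j\langle y\rangle^{p+\kappa-1}.$$
The last two terms have a positive sum only when $\langle y\rangle^{\kappa-1}\le Cj/s$. In that range the middle term is bounded. Itô's formula, localization and Fatou's lemma give $\sup_xP_1V(x)<\infty$. By the Markov property,
$$\sup_{x,\ t\ge1}P_tV(x)<\infty. \tag{17}$$
Choose $R$ with $P_1(x,B_{R-1})\ge1/2$ for all $x$.

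**Step 2: minorization.** For $x\in B_R$, the scale $\tau(x)$ lies between positive constants, and $|m_s-x|\le Cs$. If $s=\epsilon$ is small and $|y-x|\le3\epsilon$, the frame coordinates satisfy $u\le u_0$ and $|v|\le C\epsilon\le\sqrt u$. By Proposition 8(2), there are $\epsilon\in(0,1)$ and $\epsilon_1>0$ with
$$g^x_\epsilon(y)\ge\epsilon_1\qquad(x\in B_R,\ |y-x|\le3\epsilon).$$
By Lemma 6(b), $P_\epsilon(x,dy)\ge g^x_\epsilon(y)\,dy$.

Let $N=\lceil R/\epsilon\rceil$ and $T=1+N\epsilon$. Following $N$ balls of radius $\epsilon$ along a segment to the origin gives
$$P_T(x,B_\epsilon)\ge\tfrac12(\epsilon_1|B_\epsilon|)^N\qquad\text{for all }x.$$

**Step 3: an observable regeneration.** From $x$, sample $X'\sim P_T(x,\cdot)$. Then run the algorithm from $X'$ for time $\epsilon$, obtaining $Y\sim P_{T+\epsilon}(x,\cdot)$. If $X',Y\in B_\epsilon$ and the second run ended at its first step, raise a flag with probability $\epsilon_1/g^{X'}_\epsilon(Y)$.

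Let $\varrho$ be the uniform law on $B_\epsilon$. By (4),
$$\mathbf P(\text{flag},\ Y\in\cdot)=\vartheta(x)\varrho,\qquad\vartheta(x)=\epsilon_1|B_\epsilon|\,P_T(x,B_\epsilon)\ge2\vartheta_0,$$
where $\vartheta_0=\frac14(\epsilon_1|B_\epsilon|)^{N+1}$. By Theorem 2, one such experiment has expected cost at most $CV(x)$.

**Step 4: the stationary sample.** The kernel $Q=(P_{T+\epsilon}-\vartheta_0\varrho)/(1-\vartheta_0)$ is Markov. By Doeblin's argument, the unique invariant law of $P_{T+\epsilon}$ is
$$\pi=\sum_{i\ge0}\vartheta_0(1-\vartheta_0)^i\,\varrho Q^i .$$
Each $\pi P_s$ is also invariant for $P_{T+\epsilon}$. Hence $\pi$ is the unique invariant law of (1).

To sample $\pi$, start from $\varrho$ and make a geometric number of $Q$-transitions. We have
$$Q(x,\cdot)=\frac{1-\vartheta(x)}{1-\vartheta_0}\,\mathrm{Law}(Y\mid\text{no flag})+\frac{\vartheta(x)-\vartheta_0}{1-\vartheta_0}\,\varrho .$$
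The first weight is at most $1-\vartheta_0$. So the Bernoulli factory, applied to the event "no flag", selects the component using a bounded expected number of experiments.

If it selects the first component, repeat the experiment until no flag is raised. This adds at most $1/(1-\vartheta_0)$ experiments in expectation. By Wald's identity, a $Q$-transition from $x$ has expected cost at most $CV(x)$.

Finally, $QV\le2P_{T+\epsilon}V$ is bounded by (17). The total expected cost is therefore finite. ∎
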